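# A short proof of uniform minorization for randomly perturbed Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elesaely, Herzog and Liss proved that, for a conservative system with damping and hypoelliptic noise of small strength $\epsilon$, the transition density at a time of order $1/\epsilon$ is bounded below on compact sets, uniformly in $\epsilon$. We give a short proof from Hörmander's classical inequality, two energy estimates and one weak limit. It uses no Moser or De Giorgi iteration, small sets or sumset theory. It needs fewer hypotheses and works at every time $T/\epsilon$. The theorem was originally stated for all $\epsilon\in(0,1)$. We show that this range can fail, and prove that it is valid exactly when the diffusions are irreducible.

## 1. Introduction

Let $\mathcal X\subset\mathbb R^d$ be open and connected, and let $Z,Z_0,\dots,Z_r$ be smooth vector fields on $\mathcal X$. Put $B_\epsilon=Z_0-\epsilon Z$. For $0<\epsilon\le1$ consider the diffusion and its generator
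$$
dx_t=B_\epsilon(x_t)\,dt+\sqrt{2\epsilon}\sum_j Z_j(x_t)\circ dW^j_t,
\qquad L_\epsilon=B_\epsilon+\epsilon\sum_jZ_j^2 .
$$
Sums over $j$ run from $1$ to $r$. Write $P^\epsilon_t$ for the semigroup and $p^\epsilon_t(x,y)$ for its density. We assume:

- **(A1)** There is a smooth $H:\mathcal X\to[0,\infty)$ with $Z_0H=0$ and with every set $\{H\le R\}$ compact. We write $H_R=\{H<R\}$.
- **(A2)** $Z_0,\dots,Z_r$ are divergence free, and $\operatorname{div}Z\le M$ for some $M\ge0$.
- **(A3)** For each $\epsilon\in[0,1]$, the fields $\partial_t+B_\epsilon,Z_1,\dots,Z_r$ satisfy Hörmander's condition on $\mathbb R\times\mathcal X$. That is, they and their iterated brackets span $\mathbb R^{1+d}$ at every point.
- **(A4)** The diffusions do not explode.

### Previous work

Bedrossian and Liss [BL] treated fluid-type models with additive noise. They obtained uniform lower bounds for the stationary density and a spectral gap of order $\epsilon$.

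Elesaely, Herzog and Liss [EHL] removed the need for an invariant measure. Their main result, Theorem 2.1, states that under their Assumptions 2.1–2.3,
$$
\text{for every large }R\text{ there is }T>0\text{ with}\quad
\inf_{0<\epsilon<1}\ \inf_{x,y\in H_R}p^\epsilon_{T/\epsilon}(x,y)>0. \tag{M}
$$
We know of no other proof in this generality. Theirs has five parts:

1. parameter-dependent variants of Hörmander's estimates, taken from [BL];
2. a Moser iteration using auxiliary Dirichlet problems;
3. a De Giorgi iteration for a time-averaged density;
4. a quantitative small-set construction;
5. a quantitative Steinhaus theorem, based on Lev's theorem on sumsets.

Their assumptions imply ours:

- (A1) follows from their Assumption 2.1, their (V3), and the inclusion $\overline{H_R}\subset\mathcal X$ in their Assumption 2.3.
- (A2) follows from their (V2).
- Their (V5) expresses the coordinate fields through finitely many brackets, with coefficients bounded uniformly in $\epsilon\in(0,1)$. Taking subsequential limits of the coefficients at a point gives spanning at $\epsilon=0$ and $\epsilon=1$ too. This is (A3).
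- Their (V4) gives $L_\epsilon H\le C\epsilon$ for all $\epsilon>0$, hence (A4).

### Results

**Theorem 1.** *Assume (A1)–(A4).*

**(a)** *For every compact $K\subset\mathcal X$ and every $T>0$ there are $\epsilon_0,\lambda>0$ such that*
$$
p^\epsilon_{T/\epsilon}(x,y)\ge\lambda\qquad\text{for all }x,y\in K,\ 0<\epsilon\le\epsilon_0 .
$$

**(b)** *Statement (M) holds if and only if the diffusion is irreducible for each $\epsilon\in(0,1]$. Here irreducible means that for every $x$ and every nonempty open $O\subset\mathcal X$ there is $t>0$ with $P_t^\epsilon(x,O)>0$.*

**(c)** *In particular, (M) holds if $Z=\sum_j a_jZ_j$ for smooth functions $a_j$.*

The restriction to small $\epsilon$ in (a) cannot be removed in general.

**Proposition 2.** *There is a system on $\mathbb R^2$ that satisfies Assumptions 2.1–2.3 of [EHL] and for which (M) is false.*

The argument of [EHL] is itself for small $\epsilon$: the proof of their Theorem 8.1 ends with a bound for $\epsilon<\epsilon_*$, where $\epsilon_*$ depends on $R$. In [BL], the full range is obtained under an additional positivity assumption.

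Thus (a) contains what the argument of [EHL] establishes, and (b) proves their printed statement in every case in which it is true. Part (c) gives the full range for Langevin dynamics (their Theorem 1.1), for their oscillator chains, and for the fluid models of their Example 3.4. Part (a) also improves on [EHL] in three ways:

- $T$ is arbitrary.
- No boundary regularity, integrability condition or lower bound on $\operatorname{div}Z$ is assumed.
- The Lyapunov inequalities are replaced by non-explosion.

As in [EHL], the constants come from compactness and are not explicit.

### The idea

The density $p^\epsilon_{T/\epsilon}(x,y)$ is the overlap of a backward solution $u$ and a forward solution $v$, at any intermediate time. We do not rescale time. Our energy estimates have size $1/\epsilon$ on an interval of length of order $1/\epsilon$, so they have size $1$ on some unit interval. On that interval we have compactness in both space and time.

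If the overlap were at most $e^{-n}$, then $n^{-1}\log(1+e^nu)$ would be close to $1$ where $u$ has its mass, and close to $0$ where $v$ has its mass. But the bracket condition forces its weak limit to be constant.

Combining a logarithmic estimate with the Chapman–Kolmogorov equation goes back to Nash [N]; see also [Mo, FS]. Cutoffs depending only on $H$ are taken from [BL, EHL]. Those papers also use a compactness and rigidity argument, in the spirit of [GIMV], inside their De Giorgi iteration. Comparison with the inviscid flow on intervals of low dissipation is familiar from [CKRZ].

## 2. Classical tools

Throughout, $\|\cdot\|$ is the $L^2$ norm in space-time.

**Diffusions.** By Hörmander's theorem [H, IK], $p^\epsilon_t(x,y)$ is smooth on $(0,\infty)\times\mathcal X^2$ and solves both Kolmogorov equations. By continuous dependence for stochastic differential equations [K], $P_t^\epsilon f(x)$ is continuous in $(\epsilon,t,x)$ for $f\in C_c(\mathcal X)$. The Chapman–Kolmogorov equation and Fatou's lemma give, for all $x,y$,
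$$
p^\epsilon_{s+t}(x,y)\ge\int p^\epsilon_s(x,z)\,p^\epsilon_t(z,y)\,dz. \tag{1}
$$
In particular, for integers $k\ge1$,
$$
\inf_{K\times K}p^\epsilon_{kt}\ge|K|^{k-1}\Big(\inf_{K\times K}p^\epsilon_t\Big)^k. \tag{2}
$$

**Sobolev spaces** [DPV]. Let $\|v\|_{(\sigma)}$ be the Sobolev norm of order $\sigma$ on $\mathbb R^{1+d}$, defined by the Fourier transform. For $0<\sigma<1$ and open $Q\subset\mathbb R^{1+d}$ put
$$
N_\sigma(v;Q)=\int_Qv^2+\iint_{Q\times Q}\frac{|v(\xi)-v(\xi')|^2}{|\xi-\xi'|^{1+d+2\sigma}}\,d\xi\,d\xi' .
$$
This quantity is superadditive over disjoint sets $Q$, and $N_\sigma(v;\mathbb R^{1+d})$ is comparable to $\|v\|_{(\sigma)}^2$. Sobolev's embedding in the space variable gives an exponent $q>2$ with
$$
\int\|v(t,\cdot)\|_{L^q}^2\,dt\le C\|v\|_{(\sigma)}^2. \tag{3}
$$
If $Q$ is bounded and $N_\sigma(v_n;Q)\le C$, Rellich's theorem gives a subsequence converging in $L^2_{\rm loc}(Q)$, in $L^1(Q)$ and almost everywhere.

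**Hörmander's inequality** [H, inequality (3.4), proved in §§4–5]. *Let the smooth fields $V_0,\dots,V_r$ satisfy Hörmander's condition on an open set $\Omega$, and put $\|v\|_V=\|v\|+\sum_j\|V_jv\|$. For each compact $S\subset\Omega$ there are $\sigma,C>0$ such that every smooth $v$ supported in $S$ satisfies*
$$
\|v\|_{(\sigma)}\le C\Big(\|v\|_V+\sup_{\phi\in C_c^\infty(\Omega),\ \|\phi\|_V\le1}\int\phi\,V_0v\Big). \tag{4}
$$
We use (4) only for a fixed system of vector fields. Nothing is assumed about how its constants depend on the fields.

## 3. Four lemmas

A *kernel with pole $y$* is either the forward kernel $u(t,z)=p_t^\epsilon(y,z)$ or the backward kernel $u(t,z)=p_t^\epsilon(z,y)$. The Kolmogorov equations read
$$
Y_\epsilon u=\epsilon\Big(\sum_jZ_j^2u+cu\Big),\qquad Y_\epsilon=\partial_t\pm B_\epsilon . \tag{5}
$$
For forward kernels the sign is $+$ and $c=\operatorname{div}Z$. For backward kernels the sign is $-$ and $c=0$. By the reflection $t\mapsto-t$, (A3) holds for both signs.

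An *energy cutoff* is a function $\chi=h(H)$ with $h\in C_c^\infty(\mathbb R;[0,1])$. By (A1), it has compact support in $\mathcal X$, satisfies $Z_0\chi=0$, and can be chosen equal to $1$ on any given compact set.

**Lemma 3 (mass).**

(i) *Every kernel satisfies $\int_{\mathcal X}u(t,z)\,dz\le e^{M\epsilon t}$.*

(ii) *For each compact $K\subset \mathcal X$ there are $T_1>0$ and a connected open set $D$, with $K\subset D\Subset\mathcal X$, such that for all $\epsilon\in(0,1]$ every kernel with pole in $K$ satisfies*
$$
\int_Du(t,z)\,dz\ge\tfrac12\qquad\text{for }0<t\le T_1/\epsilon .
$$

*Proof.* (i) Only the backward case needs proof. Cut off the vector fields outside $H_R$ so that they have compact support. The modified equation generates a flow of diffeomorphisms $\Phi_t$ [K, Chapter 4]. Let $E_R$ be the random set of points $z$ whose path stays in $H_R$ up to time $t$. On $E_R$, Liouville's formula and (A2) give
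$$
\det D\Phi_t(z)=\exp\Big(-\epsilon\int_0^t\operatorname{div}Z(\Phi_s(z))\,ds\Big)\ge e^{-M\epsilon t}.
$$
Hence $\int_{E_R}f(\Phi_t(z))\,dz\le e^{M\epsilon t}\int f$ for $f\ge0$. Taking expectations and letting $R\to\infty$ gives $\int P^\epsilon_tf\le e^{M\epsilon t}\int f$. This is (i) for almost every pole, and Fatou's lemma extends it to every pole.

(ii) Take an energy cutoff $\chi$ equal to $1$ on $K$, and a connected open $D\Subset\mathcal X$ containing its support. Let $\mu(t,y)=\int\chi u\,dz$, where $u$ has pole $y$. Since $Z_0\chi=0$, we have $|L_\epsilon\chi|+|L_\epsilon^*\chi|\le C\epsilon$. So (i) gives $|\partial_t\mu|\le C\epsilon$ for $t\le1/\epsilon$, uniformly in $y$.

Therefore $\mu(t,\cdot)$ converges uniformly as $t\to0$. The limit is $\chi$: in the forward case $\mu=P_t^\epsilon\chi$, and in the backward case $\int\mu f=\int\chi P^\epsilon_tf\to\int\chi f$ for $f\in C_c(\mathcal X)$. Thus $\mu(t,y)\ge1-C\epsilon t$ for $y\in K$ and $t\le1/\epsilon$. ∎

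Next we make (4) uniform in $\epsilon$. An estimate of this kind is obtained in [BL] by following the constants through Hörmander's proof. We instead deduce it from the statement of (4), by gluing potential counterexamples into a single system.

**Lemma 4.** *For each compact $S\subset\mathcal X$ there are $\sigma\in(0,1)$ and $C$ with the following property, for all $\epsilon\in[0,1]$ and both signs. If $v,f_0,\dots,f_r$ are smooth with compact support in $\mathbb R\times S$, and $Y_\epsilon v=f_0+\sum_jZ_jf_j$, then*
$$
\|v\|_{(\sigma)}\le C\Big(\|v\|+\|f_0\|+\sum_j\big(\|Z_jv\|+\|f_j\|\big)\Big). \tag{6}
$$

*Proof.* Fix the sign. By compactness of $[0,1]$, it suffices to treat $\epsilon$ near a given $\epsilon_*$. Let $I_n=[4^{-n},2\cdot4^{-n}]$. We claim that for some $n\ge2$, inequality (6) holds with $\sigma=1/n$ and $C=n$ whenever $|\epsilon-\epsilon_*|\le e^{-n^2}$ and $v$ is supported in $I_n\times S$.

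Otherwise there is a counterexample $(\epsilon_n,v_n)$ for every $n\ge2$. Choose $\beta\in C_c^\infty((3/4,3))$ equal to $1$ on $[1,2]$, and set
$$
\gamma(t)=\epsilon_*+\sum_{n\ge2}(\epsilon_n-\epsilon_*)\,\beta(4^nt).
$$
The terms have disjoint supports and the series converges in every $C^k$. So $\gamma$ is smooth, $\gamma=\epsilon_n$ on $I_n$, and $\gamma-\epsilon_*$ vanishes to infinite order at $0$.

Put $V_0=\partial_t\pm(Z_0-\gamma(t)Z)$ and $V_j=Z_j$. At $t=0$ their brackets agree with those of $Y_{\epsilon_*},Z_1,\dots,Z_r$. They therefore satisfy Hörmander's condition on a neighbourhood of $[-\delta,\delta]\times S$ for some $\delta>0$. So (4) applies to $v_n$ for all large $n$, with one pair $\sigma,C$. Since $V_0v_n=Y_{\epsilon_n}v_n$, integration by parts bounds the supremum in (4) by $\|f_0\|+\sum_j\|f_j\|$. This contradicts the choice of $v_n$ once $1/n\le\sigma$ and $n\ge C$, and the claim follows.

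By translation, the claim holds on every time interval of length $4^{-n}$. Take a partition of unity $\phi_k(t)$ by translates of one bump function supported in such an interval, with at most two nonzero at any time. Then
$$
Y_\epsilon(\phi_kv)=(\phi_kf_0+\phi_k'v)+\sum_jZ_j(\phi_kf_j),
\qquad
N_\sigma(v;\mathbb R^{1+d})\le4\sum_kN_\sigma(\phi_kv;\mathbb R^{1+d}).
$$
Apply the claim to each $\phi_kv$, square, and sum over $k$. ∎

For the two energy estimates, fix an open set $D\Subset\mathcal X$ and $0<a<b$, and let
$$
Q^\epsilon=(a/\epsilon,b/\epsilon)\times D,\qquad J=(0,2b/\epsilon).
$$
Take an energy cutoff $\chi$ equal to $1$ on $D$, and $\psi\in C_c^\infty((0,2b);[0,1])$ equal to $1$ on $[a,b]$. Then $\zeta(t,z)=\psi(\epsilon t)\chi(z)$ equals $1$ on $Q^\epsilon$. By (A1), (A2) and Lemma 3(i),
$$
|Y_\epsilon\zeta|+|\operatorname{div}Y_\epsilon|\le C\epsilon\ \text{ on }\operatorname{supp}\zeta,
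\qquad \sup_{t\in J}\|u(t,\cdot)\|_{L^1}\le C. \tag{7}
$$
Here and in the next two lemmas, constants are independent of $\epsilon\in(0,1]$ and of the pole.

**Lemma 5 (regularity).** *There are $\sigma\in(0,1)$ and $C$ such that every kernel satisfies $N_\sigma(u;Q^\epsilon)\le C/\epsilon$.*

*Proof.* Take $\sigma$ from Lemma 4 with $S=\operatorname{supp}\chi$, and $q>2$ from (3). Define $\theta\in(0,1)$ by $\frac12=\frac\theta q+1-\theta$, and fix an integer $m$ with $m-2\ge m\theta$. Put
$$
\rho=\zeta^m,\qquad v=\rho u,\qquad A=\|\zeta^{m-2}u\|<\infty .
$$
By (5) and the product rule,
$$
Y_\epsilon v=\epsilon\Big(f+\sum_jZ_j(Z_jv-g_j)\Big), \tag{8}
$$
where
$$
g_j=2uZ_j\rho,\qquad f=u\Big(\epsilon^{-1}Y_\epsilon\rho+c\rho+\sum_jZ_j^2\rho\Big).
$$
By (7), each of $\|v\|,\|f\|,\|g_j\|$ is at most $CA$. Multiplying (8) by $v/\epsilon$ and integrating by parts gives
$$
\sum_j\|Z_jv\|^2=\int fv+\sum_j\int g_jZ_jv+\frac1{2\epsilon}\int v^2\operatorname{div}Y_\epsilon
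\le CA^2+\frac12\sum_j\|Z_jv\|^2 .
$$
So $\|Z_jv\|\le CA$, and Lemma 4 applied to (8) gives $\|v\|_{(\sigma)}\le CA$.

By the choice of $m$, we have $\zeta^{m-2}u\le v^\theta u^{1-\theta}$. Hölder's inequality in space and then in time, with (7) and (3), yields
$$
A^2\le\int_J\|v(t)\|_{L^q}^{2\theta}\,\|u(t)\|_{L^1}^{2-2\theta}\,dt
\le C|J|^{1-\theta}\|v\|_{(\sigma)}^{2\theta}
\le C\epsilon^{-(1-\theta)}A^{2\theta}.
$$
Hence $A^2\le C/\epsilon$, and so $\|v\|^2_{(\sigma)}\le C/\epsilon$. Since $v=u$ on $Q^\epsilon$, the lemma follows. ∎

**Lemma 6 (logarithm).** *Let $u$ be a backward kernel, let $n\ge1$, and put $w=n^{-1}\log(1+e^nu)$. Then $0\le w\le1+u$,*
$$
Y_\epsilon w=\epsilon\sum_j\big(Z_j^2w+n(Z_jw)^2\big), \tag{9}
$$
*and $n\sum_j\int_{Q^\epsilon}(Z_jw)^2\le C/\epsilon$, with $C$ independent of $n$.*

*Proof.* The bound on $w$ follows from $1+e^nu\le e^n(1+u)$. Writing $w=F(u)$, we have $F''=-n(F')^2$, so (9) follows from (5). Multiply (9) by $\zeta^2/\epsilon$, integrate by parts and use (7):
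$$
\begin{aligned}
n\sum_j\int\zeta^2(Z_jw)^2
&=2\sum_j\int\zeta\,Z_j\zeta\,Z_jw-\frac1\epsilon\int w\,\big(Y_\epsilon(\zeta^2)+\zeta^2\operatorname{div}Y_\epsilon\big)\\
&\le\frac12\sum_j\int\zeta^2(Z_jw)^2+C\int_{\operatorname{supp}\zeta}(1+u).
\end{aligned}
$$
The last integral is at most $C/\epsilon$. Absorb the first term on the right into the left side. ∎

## 4. Proof of Theorem 1(a)

Enlarge $K$ so that $|K|>0$, and take $T_1$ and $D$ from Lemma 3. By (2), it suffices to treat $T\le T_1$.

Suppose the conclusion fails. Then there are $\epsilon_n\to0$ and $x_n,y_n\in K$ such that, with $t_n=T/\epsilon_n$,
$$
p^{\epsilon_n}_{t_n}(x_n,y_n)\le e^{-n}.
$$
For $0<t<t_n$ define
$$
u_n(t,z)=p^{\epsilon_n}_t(z,y_n),\qquad
v_n(t,z)=p^{\epsilon_n}_{t_n-t}(x_n,z),\qquad
w_n=\frac1n\log(1+e^nu_n).
$$
Note that $w_n\le e^nu_n/n$. So Lemma 3(ii) and (1) give, for every such $t$,
$$
\int_Du_n\,dz\ge\frac12,\qquad\int_Dv_n\,dz\ge\frac12,\qquad\int_Dw_nv_n\,dz\le\frac1n. \tag{10}
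$$

**Step 1: choose a unit time interval.** Put
$$
E_n(Q)=N_\sigma(u_n;Q)+N_\sigma(v_n;Q)+n\sum_j\int_Q(Z_jw_n)^2 .
$$
Lemmas 5 and 6, with $a=T/3$ and $b=2T/3$, give $E_n\big((t_n/3,2t_n/3)\times D\big)\le C/\epsilon_n$. For large $n$, the interval $(t_n/3,2t_n/3)$ contains at least $T/(6\epsilon_n)$ disjoint unit intervals. By superadditivity, one of them, $I$, has $E_n(I\times D)\le 6C/T$. Translate time in all three functions so that $I=(0,1)$. Then
$$
\sup_nE_n(Q)<\infty\qquad\text{for the fixed cylinder }Q=(0,1)\times D. \tag{11}
$$

Along a subsequence, $u_n\to u$ and $v_n\to v$ in $L^2_{\rm loc}(Q)$, in $L^1(Q)$ and almost everywhere. Since $0\le w_n\le1+u_n$, we may also assume that $w_n\rightharpoonup w$ weakly in $L^2(Q)$. All three limits are nonnegative, and (10) gives
$$
\int_Qu\ge\frac12,\qquad\int_Qv\ge\frac12,\qquad wv=0\ \text{ a.e.} \tag{12}
$$
For the last assertion, pass to the limit in $\int w_nv_n$ over compact subsets of $Q$.

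**Step 2: $w$ is constant.** By (11), $Z_jw_n\to0$ in $L^2(Q)$. So $Z_jw=0$ for $j=1,\dots,r$, in the sense of distributions.

Also by (11), both $Z_j^2w_n$ and $n(Z_jw_n)^2$ stay bounded when paired with a fixed test function. Since $\epsilon_n\to0$, equation (9) gives $(\partial_t-Z_0)w=0$.

A distribution annihilated by two vector fields is annihilated by their bracket. By (A3) with $\epsilon=0$, all first derivatives of $w$ vanish. Since $Q$ is connected, $w$ is constant.

**Step 3: contradiction.** The set $\{u>0\}$ has positive measure by (12). Almost everywhere on it,
$$
w_n=1+\frac1n\log(e^{-n}+u_n)\longrightarrow1 .
$$
Weak and almost everywhere limits agree, so $w=1$ on this set. By Step 2, $w\equiv1$. Now (12) gives both $v=0$ and $\int_Qv\ge\frac12$, a contradiction. ∎

## 5. The full range of $\epsilon$

The small-noise theorem is now proved. This section concerns only $\epsilon$ bounded away from $0$.

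### Proof of Theorem 1(b)

Assume (M). Given $x$ and $O$, take a nonzero $f\in C_c(O)$ with $f\ge0$. Choose $R$ so large that $H_R$ contains $x$ and $\operatorname{supp}f$. Then, for some $\lambda>0$, we have $P^\epsilon_{T/\epsilon}f(x)\ge\lambda\int f$ for all $\epsilon<1$. By continuity this also holds for $\epsilon=1$. So each diffusion is irreducible.

Conversely, assume irreducibility. Let $K$ be compact with $|K|>0$, and take $T_1,D$ from Lemma 3. In Steps 1 and 2, fix $\epsilon_*\in(0,1]$ and write $p=p^{\epsilon_*}$.

**Step 1: there is $\tau>0$ such that $p_t>0$ on $D\times D$ for all $t\ge\tau$.**

For any $y$, Lemma 3(ii) shows that the open set $\{z:p_s(z,y)>0\}$ is nonempty for small $s$. By irreducibility and (1), for any $x,y$ there is therefore $t$ with $p_t(x,y)>0$.

By continuity and (1), $p_s(x,z)>0$ and $p_t(z,y)>0$ imply $p_{s+t}(x,y)>0$. Fix a point $o$. The set $\{t:p_t(o,o)>0\}$ is nonempty, open and closed under addition, so it contains a half-line. By compactness, every point of $\overline D$ is joined to $o$, and from $o$, with positive density in bounded time. Concatenating gives the claim.

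**Step 2: with $\tau_*=\tau+T_1$, the density $p_t^\epsilon$ has a positive lower bound on $K\times K$, uniformly for $t\in[\tau_*,2\tau_*]$ and $\epsilon$ near $\epsilon_*$.**

Otherwise there are $\epsilon_n\to\epsilon_*$, $t_n\to t_*$ in $[\tau_*,2\tau_*]$, $x_n\to x$ in $K$ and $y_n\in K$ with $p^{\epsilon_n}_{t_n}(x_n,y_n)\to0$. Define $u_n,v_n$ as in Section 4, on $Q=(T_1/2,T_1)\times D$.

Since $\epsilon_*>0$, Lemma 5 bounds $N_\sigma(u_n;Q)$ and $N_\sigma(v_n;Q)$. So a subsequence converges to $u,v$ in $L^1(Q)$ and almost everywhere. By Lemma 3(ii), $\int_Qu>0$. By continuity of $P_t^\epsilon f(x)$, we have $v(t,z)=p_{t_*-t}(x,z)$, which is positive by Step 1. But (1) and Fatou's lemma give $\int_Quv=0$, a contradiction.

**Step 3: conclusion.** By (2), the bound in Step 2 extends to each compact interval of times in $[\tau_*,\infty)$, with the same neighbourhood of $\epsilon_*$.

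Take $\epsilon_0$ from part (a) with $T=1$. Cover $[\epsilon_0,1]$ by finitely many of these neighbourhoods, and let $T$ be an integer larger than all the corresponding $\tau_*$. For $\epsilon\ge\epsilon_0$, the time $T/\epsilon$ lies in $[T,T/\epsilon_0]$, so $p^\epsilon_{T/\epsilon}$ has a uniform positive lower bound on $K\times K$. For $\epsilon\le\epsilon_0$, the same follows from (a) and (2). Taking $K\supset H_R$ gives (M). ∎

### Proof of Theorem 1(c)

We use the Stroock–Varadhan support theorem [SV], localized to compact subsets of $\mathcal X$. It says that, for open $O$, we have $P_t^\epsilon(x,O)>0$ if and only if there are smooth controls $h_j$ for which the solution of
$$
\dot z=B_\epsilon(z)+\sum_jh_j(s)Z_j(z),\qquad z(0)=x,
$$
stays in $\mathcal X$ on $[0,t]$ and ends in $O$. If $Z=\sum_ja_jZ_j$, the term $\epsilon Z$ can be absorbed into the controls, so this condition does not depend on $\epsilon$. Given $x$ and $O$, part (a) shows that it holds for some $\epsilon$ and $t$. Hence every diffusion is irreducible, and (b) applies. ∎

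### Proof of Proposition 2

Use coordinates $(x,v)\in\mathbb R^2$ and write $\langle v\rangle=\sqrt{1+v^2}$. Set
$$
H=\frac{x^2}2+\langle v\rangle,\qquad
Z_0=\frac v{\langle v\rangle}\partial_x-x\partial_v,\qquad
Z=x\partial_x+v\partial_v,\qquad Z_1=\partial_v .
$$
We check the assumptions of [EHL].

- *Assumption 2.1 and (V1)–(V3).* The function $H$ is smooth and proper, and $Z_0H=0$. The fields $Z_0,Z_1$ are divergence free. Since $\operatorname{div}Z=2$, we have $\frac12\|\operatorname{div}Z\|_\infty<\inf\operatorname{div}Z$.

- *(V4).* The functions $Z_1H=v/\langle v\rangle$ and $Z_1^2H=\langle v\rangle^{-3}$ are bounded, and $e^{-H}$ is integrable. Since $ZH=x^2+v^2/\langle v\rangle$,
$$
(Z_1H)^2\le ZH+Z_1^2H\le ZH+1 .
$$
So (V4) holds with $\eta=1$ and $d_*=2$.

- *(V5).* We have $\partial_v=Z_1$ and $\partial_x=\langle v\rangle^3\big([Z_1,B_\epsilon]+\epsilon Z_1\big)$. The coefficients and their derivatives are locally bounded, uniformly in $\epsilon$.

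- *Assumption 2.3.* This asks for arbitrarily large bounded domains whose closure the diffusion leaves immediately from every boundary point, for either drift $\pm B_\epsilon$. Take $\{|x|+|v|<\ell\}$. At a boundary point choose signs $s_1,s_2$ with $s_1x+s_2v=\ell$. For either drift,
$$
s_1x_t+s_2v_t-\ell=s_2\sqrt{2\epsilon}\,W_t+O(t)\qquad\text{as }t\to0.
$$
Almost surely this is positive at arbitrarily small times, as required.

The first coordinate of the diffusion solves $\dot x=v/\langle v\rangle-\epsilon x$. Started from the origin, it therefore satisfies $|x_t|<1/\epsilon$ for all $t$. By continuity of the density,
$$
p_t^{1/2}\big((0,0),(3,0)\big)=0\qquad\text{for all }t>0 .
$$
Both points lie in $H_R$ for every $R\ge6$, so (M) fails. ∎
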